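\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\ev}{ev}
\newcommand{\bP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Low degree implies finiteness and functoriality]
{Low degree implies finiteness and functoriality\\ of quantum $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complete intersection of nef divisors in a $G/P$-bundle over an arbitrary smooth projective variety $Y$, where $P$ is the maximal parabolic subgroup of a long root. Suppose that the squares of the fiber degrees of the divisors add up to less than an explicit constant of $G/P$, and that $\dim X>\dim Y$. We prove that products in the quantum $K$-theory of $X$ are finite in the fiber direction, and that push-forward is a ring homomorphism to the quantum $K$-theory of $Y$. The map $X\to Y$ need not be smooth or flat. When $Y$ is a point, this gives the finiteness of quantum $K$-theory for complete intersections of low degree in flag varieties.
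\end{abstract}

\maketitle

\section{Introduction}

Givental \cite{Gi} and Lee \cite{Le} deformed the Grothendieck ring of a smooth complex projective variety $X$ to the (small) quantum $K$-theory ring $\QK(X)$. The product of two classes $\xi,\eta\in K(X)$ is a series
\[
\xi\star\eta=\sum_\delta(\xi\star\eta)_\delta\,q^\delta
\]
indexed by the effective classes in $H_2(X;\Z)$. There is no grading that makes this series stop, even when $X$ is Fano.

Finiteness was proved for Grassmannians in \cite{BM} and for cominuscule varieties in \cite{BCMP1}. Buch, Chaput, Mihalcea, and Perrin \cite{BCMP2} showed that, for a flag variety of Picard rank one, it follows from the rational connectedness of Gromov-Witten varieties of large degree. It is now known for all flag varieties by work of Kato \cite{Ka1,Ka2} and of Anderson, Chen, and Tseng \cite{ACT}, and the signs of the structure constants are known as well \cite{BCMP3}. Kato \cite{Ka2} also proved that a projection $G/Q\to G/P$ induces a homomorphism of quantum $K$-theory rings; see \cite{BCLM} for the projection to a point. These results depend on a transitive group action. We will prove finiteness and functoriality for varieties that typically have no vector fields, and whose spaces of stable maps can have excess dimension.

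Let $G$ be an adjoint simple group, and let $Z=G/P$, where $P$ is the maximal parabolic subgroup of a \emph{long} simple root $\alpha$. We assume that $\dim Z\geq2$. Let $r$ be the index of $Z$, let $\varpi$ be the fundamental weight of $\alpha$, and let $R_0$ be the root system of the Levi subgroup of $P$. Identify weights with coweights by the invariant form with $(\alpha,\alpha)=2$. Let $k$ be the smallest number such that $\sum_{\gamma\in R_0^+}(\gamma,x)^2\leq k\,(x,x)$ for all $x$, and set
\[
\kappa=k/(\varpi,\varpi).
\]
If $G$ is simply laced, then $k$ is the largest Coxeter number of a component of $R_0$. Here are some values.
\[
\begin{array}{c|ccccccc}
Z&\bP^N&\Gr(m,N),\ 2m\leq N&Q^N&\OG(n,2n)&E_6/P_1&E_7/P_7&E_8/P_8\\ \hline
\kappa&N+1&N/m&N-2&4&6&8&9
\end{array}
\]
Throughout the paper we fix positive integers $e_1,\dots,e_c$, with $c\geq0$, such that
\begin{equation}\label{eq:low}
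\sum e_j^2<\kappa\qquad\text{and}\qquad\sum e_j\leq r-2 .
\end{equation}
For $Z=\bP^N$ the first inequality is the Tsen--Lang bound, which is also the range in which de Jong and Starr \cite{dJS} studied rational simple connectedness. The second inequality only excludes the case of $N$ hyperplanes in $\bP^N$.

\begin{thm1}\label{thm:abs}
Let $X\subset Z$ be any smooth complete intersection of degrees $e_1,\dots,e_c$. Then $(\xi\star\eta)_\delta=0$ for all $\xi,\eta\in K(X)$ and all $\delta$ outside a finite set.
\end{thm1}

Examples include the smooth hyperplane sections of Grassmannians, among them the odd symplectic Grassmannians of lines, and the linear sections of codimension at most $3$ in spinor varieties. The classes $\xi$ and $\eta$ need not be restrictions from $Z$.

Theorem~\ref{thm:abs} is a special case of our main result. Let $Y$ be any smooth projective variety, and let $W\to Y$ be a bundle with fiber $Z$ and structure group $G$. Let $L_1,\dots,L_c$ be nef line bundles on $W$ of degrees $e_1,\dots,e_c$ on the fibers. Let $X\subset W$ be the zero scheme of a section of $\bigoplus L_j$, assumed smooth of codimension $c$, and let $p:X\to Y$ be the projection. We write $\QK(X/Y)\subset\QK(X)$ for the set of series that have finitely many terms over each class $\beta\in H_2(Y;\Z)$.

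\begin{thm1}\label{thm:main}
The set $\QK(X/Y)$ is a subring of $\QK(X)$, and the map
\[
\QK(X/Y)\longrightarrow\QK(Y),\qquad \sum\xi_\delta\,q^\delta\longmapsto\sum p_*(\xi_\delta)\,q^{p_*\delta},
\]
is a ring homomorphism.
\end{thm1}

Nothing is assumed about the special fibers of $p$. For instance, $X$ can be a fibration in quadrics of dimension at least $3$, given by a nef divisor in a projective bundle. We also show that the genus zero $K$-theoretic Gromov-Witten invariants of $X$ become equal to those of $Y$ when the fiber degree is large (Corollary~\ref{cor:stab}). All of these statements come from identities between kernels, so they hold for both algebraic and topological $K$-theory.

The proof has two parts. We first give a quadratic range in which negative powers of the cotangent line are acyclic on one-point Gromov-Witten varieties of $Z$; its leading coefficient is $\kappa/2$. This allows us to remove rational tails from the Koszul complex of the space of stable maps to $X$. We then resolve what is left by line bundles to which Kawamata--Viehweg vanishing applies. Since complexes vanish, and not only their classes, it is enough to work on the ambient space.

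\begin{remark}
The closest earlier result for non-homogeneous varieties that we know of is the computation by Givental and Tonita \cite{GT} of the $K$-theoretic $J$-function of complete intersections in $\bP^N$ with $\sum e_j^2\leq N+1$. Several of our tools come from elsewhere. Braverman and Finkelberg \cite{BF} obtained quadratic vanishing for $G/B$ from discrepancies. The use of surfaces ruled by lines comes from \cite{dJS,dJHS}. Removing tails one degree at a time is the idea of quasimap wall-crossing \cite{CK,ZZ}. The cotangent line and its bigness are used in \cite{BCMP3} to prove positivity.
\end{remark}

\section{Stable maps and stable sections}

We begin with the two vanishing theorems that we need.

\begin{prop}\label{prop:van}
Let $M$ be a smooth Deligne--Mumford stack with trivial generic stabilizers, and let $h:M\to V$ be a proper map to a smooth variety. Assume that the coarse space of $M$ is projective over $V$ and that every component dominates $V$. Let $\Omega$ be a general fiber.

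{\rm(a)} Let $N$ be an $h$-nef line bundle that is big on each component of $\Omega$. If $H^0(\Omega,\omega_\Omega\otimes N)=0$, then $Rh_*N^{-1}=0$.

{\rm(b)} If $H^*(\Omega,\cO)=\C$, then $Rh_*\cO_M=\cO_V$.
\end{prop}

\begin{proof}
Relative Kawamata--Viehweg vanishing \cite[\S1-2]{KMM}, applied to the coarse space, gives $R^ih_*(\omega_M\otimes N)=0$ for $i>0$. The sheaf $h_*(\omega_M\otimes N)$ is torsion free of rank zero. Now (a) follows by duality. Part (b) is Koll\'ar's theorem \cite[Thm.~7.1]{Ko}, since the coarse space has rational singularities.
\end{proof}

All stable maps in this paper have genus zero, and $\psi_i$ denotes the cotangent line at the $i$-th marked point $x_i$. We often write line bundles additively.

\begin{lemma}\label{lem:psi}
Let $\Gamma$ be a complete curve of stable maps to a projective scheme. If $\ev_i$ is constant on $\Gamma$, then $\psi_i\cdot\Gamma\geq0$.
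\end{lemma}

\begin{proof}
Consider the component of the family that contains the section $x_i$. If its general fiber is contracted, then $\psi_i$ comes from a family of stable pointed curves and is nef. Otherwise an ample class pulls back to a non-zero nef class orthogonal to $x_i$, so $x_i^2\leq0$ by the Hodge index theorem.
\end{proof}

We use the following facts about principal bundles on $\bP^1$ with connected reductive structure group (see \cite{Ra}). Each bundle is induced from a cocharacter and has a connected automorphism group. In each topological type the general bundle is \emph{rigid}, that is, its adjoint bundle has no $H^1$. Equivalently, all roots pair to $0$ or $\pm1$ with its cocharacter.

Let $\mathfrak B_n$ be the stack of tuples $(C,\cW,L_1,\dots,L_c)$. Here $C$ is an $n$-pointed prestable curve of genus zero, $\cW\to C$ is a $Z$-bundle with structure group $G$, and $L_j$ is a nef line bundle on $\cW$ of degree $e_j$ on the fibers. On each component of $C$, the degrees of the summands of the direct image of $L_j$ lie in the convex hull of the degrees of $L_j$ on the torus-fixed sections. Hence $L_j$ is nef if and only if its direct image on $C$ is globally generated. This is an open condition, so $\mathfrak B_n$ is smooth.

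A \emph{stable section} of $\cW$ is an $n$-pointed stable map $C'\to\cW$ such that $C'\to C$ has degree one over each component and preserves the marked points. Its degree is $d=\frac1r\int_{C'}c_1(T_{\cW/C})$. The possible degrees lie in a coset of $\Z$ that depends additively on the topological type of $\cW$, and we always take $d$ in this coset. Stable sections of degree $d$ form a stack $\mathfrak M_{n,d}$ which is proper over $\mathfrak B_n$. A contraction $C'\to C$ deforms uniquely with $C'$ (cf.\ \cite{Be}), and for a $G$-bundle on $C'$ it is an open condition to be trivial on the contracted components. Therefore $\mathfrak M_{n,d}$ is smooth over the stack of $P$-bundles on $n$-pointed prestable curves. In particular it is smooth, and its boundary has normal crossings. Its general points are sections over $\bP^1$ whose associated Levi bundles are rigid.

A \emph{chart} is a smooth map $B\to\mathfrak B_n$ from a connected affine variety. Given a chart, we set $M=\mathfrak M_{n,d}\times_{\mathfrak B_n}B$. We let $\pi:U\to M$ be the universal curve, and we denote the pullback of $L_j$ to $U$ also by $L_j$. The evaluation map is
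\[
\ev:M\to V=\cW|_{x_1}\times_B\dots\times_B\cW|_{x_n}.
\]

\section{One-point Gromov-Witten varieties}

For $a\geq1$, let $F_a$ be a fiber of $\ev_1:\Mb_{0,1}(Z,a)\to Z$, and let $\psi=\psi_1$. This is a smooth proper Deligne--Mumford stack. A \emph{tail} of a stable map is one of the two sides of a node, provided that it has no marked points. We let $\Delta_b$ denote the divisor of maps that have a tail of degree $b$.

The line bundle $\psi$ is nef on $F_a$ by Lemma~\ref{lem:psi}. It is also big. Indeed, by \cite{LP} we have $a^2\psi=\mathcal H+\sum b^2\Delta_b$ on $F_a$, where $\mathcal H$ is the pullback of the hyperplane class of the Chow variety, and the map from $F_a$ to the Chow variety is generically finite. Define
\[
\mu(a)=\min\{i\geq1\mid H^0(F_a,\omega\otimes\psi^i)\neq0\}.
\]

Since $\alpha$ is long, we have $(\gamma,\alpha)\in\{0,-1\}$ for all $\gamma\in R_0^+$. Let $R_1$ be the set of those $\gamma$ for which the value is $-1$. The space of pointed lines $\Mb_{0,1}(Z,1)$ is a flag variety of $G$ \cite{LM}. The fiber $F_1$ is a flag variety of the Levi subgroup, of dimension $|R_1|=r-2$. Its tangent weights are $R_1$, and $\psi$ has weight $-\alpha$. Let $R'$ be a component of $R_0$ on whose span the bound defining $k$ is attained, and let $\alpha'\neq0$ be the projection of $\alpha$ to this span. The corresponding factor of $F_1$ has anticanonical weight
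\[
\sum_{\gamma\in R_1\cap R'}\gamma=-\sum_{\gamma\in R_0^+\cap R'}(\gamma,\alpha)\gamma=-k\alpha' .
\]
Thus $\omega\otimes\psi^i$ is negative on this factor for $i<k$, so
\begin{equation}\label{eq:mu1}
\mu(1)\geq k.
\end{equation}

In the next two lemmas, $\Omega$ is either $F_d$ with $d\geq2$ and $n=1$, or a general fiber of $\ev:M\to\ev(M)$ with $d>0$. In the second case the base curve is $\bP^1$, and by a tail we mean one that maps into a fiber of $\cW$. In both cases $\Omega$ is smooth and its boundary has normal crossings.

\begin{lemma}\label{lem:order}
Let $N$ be a line bundle on $\Omega$ that is trivial on the general copy of $F_b$ obtained by varying a tail of degree $b$. Then every section of $\omega_\Omega\otimes N$ vanishes along $\Delta_b$ to order at least $\mu(b)-1$.
\end{lemma}

\begin{proof}
The normalization of $\Delta_b$ is a bundle with fiber $F_b$, and its conormal bundle restricts to $\psi$ on the fibers. If a section vanishes to order exactly $i$, then by adjunction its leading term is a non-zero section of $\omega\otimes\psi^{i+1}$ on a general fiber.
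\end{proof}

Let $f$ be a general point of $\Omega$. Since its Levi bundle is rigid, $f$ lifts to the associated bundle of complete flags with a degree $\lambda$ such that
\begin{equation}\label{eq:lift}
(\varpi,\lambda)=d\qquad\text{and}\qquad(\gamma,\lambda)\in\{0,-1\}\ \text{ for all }\gamma\in R_0^+ .
\end{equation}
This is the Peterson--Woodward lift \cite{Wo}. Set
\[
s=(\alpha,\lambda)\qquad\text{and}\qquad\epsilon=\sum_{\gamma\in R_1}\bigl((\gamma,\lambda)+1\bigr)\geq0 .
\]
The vector $\alpha-\varpi/(\varpi,\varpi)$ lies in the span of $R_0$ and is antidominant there, so it is a non-positive combination of $R_0^+$. It follows that
\begin{equation}\label{eq:s}
s\geq d/(\varpi,\varpi)>0 .
\end{equation}

\begin{lemma}\label{lem:pencil}
Assume that $n\leq s$. Then $f$ lies on a rational curve $\Gamma\to\Omega$ with
\[
\psi_i\cdot\Gamma=1\qquad\text{and}\qquad-K_\Omega\cdot\Gamma=\epsilon+s+2-n .
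\]
Counted with multiplicity, $\Gamma$ meets the boundary $s$ times. For each $i$ it meets once the divisor where a line containing $x_i$ splits off, and the other $s-n$ intersections are with $\Delta_1$.
\end{lemma}

\begin{proof}
The lift of $f$ chooses a line through each point of $f$. These lines form a ruled surface $\rho:\Sigma\to\bP^1$ with a section $\sigma$, which represents $f$ and has $\sigma^2=s$. Choose $s$ distinct points of $\sigma$ that include the marked points. Since $H^1(\Sigma,\cO)=0$, these points are the base scheme of a pencil that contains $\sigma$. Each member of the pencil consists of a section and some of the lines through the base points. Each of these $s$ lines occurs in exactly one member, with multiplicity one.

Blowing up the base points gives a family of nodal curves $\pi:\widetilde\Sigma\to\Gamma=\bP^1$ with smooth total space and $s$ nodes. The exceptional curves over the marked points are contracted sections of self-intersection $-1$. This defines $\Gamma\to\Omega$ and gives its intersections with $\psi_i$ and with the boundary. (If $\Omega=F_2$, a fiber may contain a contracted component with two nodes. Blowing it down changes none of the numbers.)

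Let $T$ be the pullback to $\Sigma$ of the tangent bundle of the target. Then
\[
\deg R\pi_*T=\chi\bigl(R\pi_*T\otimes\cO_\Gamma(-1)\bigr)=\chi(\Sigma,T(-\sigma)).
\]
The complex $R\rho_*T(-\sigma)$ is a vector bundle. It is an extension of the pullback of the tangent bundle along $F_1$, which has Euler characteristic $\epsilon$, by $\rho_*T_\rho(-\sigma)$, which has rank $2$ and degree $-s$. Hence $\deg R\pi_*T=\epsilon+2-s$. The canonical class of the stack of pointed prestable curves is $\sum\psi_i$ minus twice the boundary. We obtain $-K_\Omega\cdot\Gamma=(\epsilon+2-s)+2s-n$.
\end{proof}

\begin{thm}\label{thm:mu}
We have $\mu(a)\geq\frac12(\kappa a^2+ra)-1$ for all $a\geq1$.
\end{thm}

\begin{proof}
Define a function that is invariant under the Weyl group of $R_0$ by
\[
\phi(x)=\frac k2(x,x)+\frac r2(\varpi,x)-\frac12\sum_{\gamma\in R_0^+}(\gamma,x)^2 .
\]
By splitting $x$ into a multiple of $\varpi$ and a vector in the span of $R_0$, we see that $\phi(x)\geq\frac12(\kappa a^2+ra)$ when $(\varpi,x)=a$. Let $\lambda_a$ be the element of the coroot lattice given by \eqref{eq:lift} for $\Omega=F_a$. We prove by induction that $\mu(a)\geq\phi(\lambda_a)-1$. For $a=1$ we have $\lambda_1=\alpha$ and $\phi(\alpha)=k+1$, so this is \eqref{eq:mu1}.

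Let $a\geq2$. Take a non-zero section of $\omega\otimes\psi^{\mu(a)}$ and restrict it to the curve $\Gamma$ through a general point. This curve meets $\Delta_{a-1}$ once, and in addition it meets $\Delta_1$ a total of $s-1$ times. Lemmas \ref{lem:order} and \ref{lem:pencil} give
\[
\mu(a)-(\epsilon+s+1)\geq\bigl(\mu(a-1)-1\bigr)+(s-1)\bigl(\mu(1)-1\bigr).
\]
Hence $\mu(a)\geq\mu(a-1)+k(s-1)+\epsilon+1$. On the other hand,
\[
\phi(\lambda_a)-\phi(\lambda_a-\alpha)=k(s-1)+\frac r2+\sum_{\gamma\in R_1}\Bigl((\gamma,\lambda_a)+\frac12\Bigr)=k(s-1)+\epsilon+1 .
\]
Both $\lambda_a-\alpha$ and $\lambda_{a-1}$ pair to $0$ or $\pm1$ with all roots of $R_0$, and they are congruent modulo the coroot lattice of $R_0$. They are therefore conjugate under the Weyl group of $R_0$. Thus $\phi(\lambda_a-\alpha)=\phi(\lambda_{a-1})$, which completes the induction.
\end{proof}

\begin{cor}\label{cor:acyclic}
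We have $H^*(F_a,\psi^{-i})=0$ for $1\leq i\leq\sum_j\binom{e_ja+1}2$.
\end{cor}

\begin{proof}
By \eqref{eq:low} we have $(\kappa-\sum e_j^2)a^2+(r-\sum e_j)a>2$, so $i<\mu(a)$. Now apply Proposition~\ref{prop:van}(a).
\end{proof}

\section{Direct images of Koszul complexes}

Fix a chart $B\to\mathfrak B_n$ with $n\geq1$. Since the $L_j$ are nef, $\cE=\bigoplus_j\pi_*L_j$ is a vector bundle on $M$. Let $E$ be the bundle on $V$ obtained by adding the pullbacks of all $L_j$ from all $n$ factors. Evaluation at the marked points gives a map $\cE\to\ev^*E$.

\begin{thm}\label{thm:koszul}
If $d$ is large, then for all $i\geq0$ we have
\[
R\ev_*\bigl(\psi_1^{-1}\otimes\ext^i\cE^\vee\bigr)=0,
\]
and the natural map $\ext^iE^\vee\to R\ev_*\ext^i\cE^\vee$ is an isomorphism.
\end{thm}

The statement is smooth-local on $B$, so we may add marked points to $C$. This replaces $M$ by a smooth stack that is proper and birational over it, and $V$ by a bundle over $V$ whose fiber is a power of $Z$. The bundles $\cE$ and $\psi_1$ are replaced by their pullbacks. Since $\sum e_j<r$, the new $\ext^iE^\vee$ pushes forward to the old one. We may therefore assume that $n\geq3$ and that $C\to B$ is a family of \emph{stable} curves. Every tail of a stable section then maps into a fiber of $\cW\to C$.

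Along a general section, $T_{\cW/C}$ is filtered by line bundles of degrees $(\gamma,\lambda)$, where $\gamma$ runs over the positive roots outside $R_0$. By \eqref{eq:lift} these degrees tend to infinity with $d$. So for large $d$ the map $\ev$ is generically smooth, and each component of $M$ dominates $V$.

For each prime boundary divisor $D\subset M$, let $T_D\subset U$ be the divisor swept out by the side of the node that does not contain $x_1$, and let $T'_D$ be swept out by the other side. Let $L$ be one of the bundles $L_j$, and set $e=e_j$. To \emph{twist $L$ at $D$} means to replace it by $L(mT_D)$, where $m$ is the degree of the original bundle $L$ on the fibers of $T_D$. This moves the degree across the node toward $x_1$. Let $L^{(a)}$ be the twist of $L$ at all tails of degree at most $a$, and let $L'$ be its twist at all tails. Set $\cE_a=\bigoplus\pi_*L_j^{(a)}$ and $\cE'=\bigoplus\pi_*L_j'$. We obtain inclusions of locally free sheaves $\cE=\cE_0\subset\cE_1\subset\dots\subset\cE'$, compatible with the maps to $\ev^*E$.

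\begin{prop}\label{prop:tails}
Let $N$ be $\cO_M$ or $\psi_1^{-1}$. Then the map
\[
R\ev_*\bigl(N\otimes\ext^i\cE'^\vee\bigr)\to R\ev_*\bigl(N\otimes\ext^i\cE^\vee\bigr)
\]
is an isomorphism.
\end{prop}

\begin{proof}
It suffices to compare $A=\ext^i\cE_a^\vee$ with $A^+=\ext^i\cE_{a-1}^\vee\supset A$. Let $U\to U^\flat$ be the contraction of all tails of degree at most $a$. Then $L^{(a)}$ is the pullback of a line bundle $L^\flat$ on $U^\flat$.

We work \'etale locally near a point of $M$. Its tails of degree $a$ are disjoint. They correspond to the branches $D_h=\{t_h=0\}$ of $\Delta_a$, and they are contracted to distinct smooth points of the fiber of $U^\flat$. Over $D_h$ the $h$-th point defines a section of $U^\flat$, which we extend to a section $y_h$ over a neighborhood. Choose a fiber coordinate $z$ along $y_h$ and a local trivialization of $L^\flat$. For $0\leq u<ea$, let $\tau_{h,u}$ be the linear form on $\pi_*L^{(a)}$ that takes the coefficient of $z^u$. The bundle $L^\flat(-ea\sum y_h)$ has non-negative degree on each component of the fiber, so the forms $\tau_{h,u}$ are part of a local basis.

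At the general point of $D_h$, the map $U\to U^\flat$ is the blow-up of the ideal $(z,t_h)$. A section of $L^{(a)}$ therefore belongs to $L^{(a-1)}$ if and only if each $\tau_{h,u}$ takes a value divisible by $t_h^{ea-u}$. It follows that $A$ has a local basis $\{v\}$ such that $A^+$ has the basis $\{v/\prod_ht_h^{m_h(v)}\}$, where
\[
0\leq m_h(v)\leq\sum_j\binom{e_ja+1}2 .
\]

Filter $A^+/A$ by the total order of poles. Locally, each graded piece is a direct sum of sheaves $A_w\otimes\cO(\sum_{h\in I}w_hD_h)$, supported on $D_I=\bigcap_{h\in I}D_h$. Here $I\neq\emptyset$, each $w_h$ is positive, and $A_w\subset A|_{D_I}$ is spanned by the basis vectors with $m_h(v)\geq w_h$ for $h\in I$. The subbundle $A_w$ depends only on the filtrations by order of vanishing at the points $y_h$, so it does not depend on our choices.

Let $\Delta^{(m)}\to M$ be the finite map from the stack of stable sections with $m$ distinct ordered tails of degree $a$. The description above shows that each graded piece is a sum, over $m\geq1$, of the $S_m$-invariants in the direct image of a vector bundle on $\Delta^{(m)}$. Replacing the chosen tails by marked points makes $\Delta^{(m)}$ a bundle with fiber $(F_a)^m$, and both $\ev$ and $N$ come from the base of this bundle. Along a fiber, the curve $U^\flat$, the bundles $L_j^\flat$, and the points $y_h$ are constant. Hence $A_w$ is trivial on the fiber, while $\cO(D_h)$ restricts to $\psi^{-1}$ on the $h$-th factor. By Corollary~\ref{cor:acyclic} our vector bundle has no cohomology on any fiber. Thus $R\ev_*(N\otimes A^+/A)=0$.
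\end{proof}

We next resolve $\pi_*L'$. For $\emptyset\neq S\subset\{2,\dots,n\}$, let $L_S$ be the twist of $L$ at all boundary divisors except those whose node separates $x_1$ from all points $x_i$ with $i\in S$. On each fiber of $U$, the bundle $L_S$ has non-negative degrees. They vanish outside the chain of components common to the paths from $x_1$ to the points $x_i$, $i\in S$.

\begin{lemma}\label{lem:cech}
The \v Cech complex
\[
0\to\pi_*L'\to\bigoplus_{|S|=1}\pi_*L_S\to\bigoplus_{|S|=2}\pi_*L_S\to\cdots
\]
is exact.
\end{lemma}

\begin{proof}
None of the line bundles has higher direct images, so it is enough to check exactness at a point $y\in U$. The nodes on the path from $x_1$ to $y$ are linearly ordered, and those at which $L_{\{i\}}$ is twisted form a final segment. The stalks of the bundles $L_{\{i\}}$ are therefore totally ordered by inclusion. The smallest is the stalk of $L'$, and the stalk of $L_S$ is the largest one with $i\in S$. Filter the complex by this chain. The first graded piece is an augmented cochain complex of a simplex, and the others are cochain complexes of a simplex relative to a non-empty face. All are acyclic.
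\end{proof}

Let $b$ be the degree of $L$ on the fibers of $U$. Note that $b-ed$ is independent of $d$. Fix $S$. Let $\Theta_v$ be the sum of the boundary divisors $D$ at which $L_S$ is not twisted and for which $L$ has degree $v$ on the fibers of $T'_D$. Let $T'_v$ be the sum of the corresponding divisors $T'_D$. Define line bundles on $M$ by
\[
N_u=\ev_1^*L+u\psi_1-\sum_{v<u}(u-v)\Theta_v .
\]

\begin{lemma}\label{lem:nef}
The bundle $\pi_*L_S$ has a decreasing filtration with quotients $N_0,\dots,N_b$, and these line bundles are $\ev$-nef. If $S=\{i\}$, then evaluation at $x_i$ maps the last step $N_b$ isomorphically onto $\ev_i^*L$.
\end{lemma}

\begin{proof}
For $0\leq u\leq b$, set $L_{S,u}=L_S\bigl(-ux_1-\sum_{v<u}(u-v)T'_v\bigr)$. This bundle has degree $\max(v-u,0)$ on the fibers of $T'_v$ and total degree $b-u$, so it has non-negative degree on every component of every fiber. Hence $\pi_*L_{S,u}$ surjects onto $x_1^*L_{S,u}=N_u$. A section in the kernel vanishes along $T'_v$ for all $v\leq u$, so the kernel is $\pi_*L_{S,u+1}$ when $u<b$. The bundle $L_{S,b}$ is trivial on the fibers, and if $S=\{i\}$ it agrees with $L$ near $x_i$. This proves everything except nefness.

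Let $\Gamma$ be an irreducible curve contracted by $\ev$, and set $g(u)=N_u\cdot\Gamma$. We have $g(0)=0$, and also $g(b)=0$ if $|S|=1$. If $|S|\geq2$, then $N_{b+1}-N_b=\psi_1-\sum_v\Theta_v$ is pulled back from $\Mb_{0,S\cup\{1\}}$, hence from $B$. In this case $g(b+1)=g(b)$.

Suppose that $\Gamma\subset\Theta_u$. After a finite cover, $\Gamma$ carries a corresponding node $y$. The bundle $L_{S,u}$ is fiberwise trivial on the side of $y$ that contains $x_1$, and it agrees with $L$ near $y$. So $g(u)=\deg y^*L\geq0$. If instead $\Gamma\not\subset\Theta_u$ and $u\geq1$, then
\[
2g(u)-g(u-1)-g(u+1)=\Theta_u\cdot\Gamma\geq0 .
\]
If the minimum of $g$ on $\{0,\dots,b\}$ were negative, the first $u$ attaining it would contradict both alternatives.
\end{proof}

Call $N_u$ an \emph{end factor} if $u=0$, or if $u=b$ and $|S|=1$. End factors are pulled back from $V$.

\begin{prop}\label{prop:line}
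Let $N$ be a tensor product of at most one copy of $\psi_1$ and, for each $j$, at most $\operatorname{rank}\pi_*L_j$ of the bundles $N_u$ attached to $L_j$, with arbitrary sets $S$. Assume that some factor is not an end factor. Then $R\ev_*N^{-1}=0$, provided that $d$ exceeds a bound independent of $N$.
\end{prop}

\begin{proof}
We check the hypotheses of Proposition~\ref{prop:van}(a). The bundle $N$ is $\ev$-nef by Lemmas \ref{lem:psi} and \ref{lem:nef}. Let $\Omega$ be a general fiber. Its boundary consists of the divisors $\Delta_a$ and the divisors $D_{i,a}$ where $x_i$ lies on a vertical curve of degree $a$. On $\Omega$ we have $\psi_1=\sum_aD_{1,a}$.

We first show that $\psi_1$ is big on $\Omega$, as in \cite[\S3]{BCMP3}. Twist a very ample bundle on $\cW$ so that all of its degree moves to the horizontal component. The result is the pullback of a bundle $H\boxtimes\cO(m)$ on $\Omega\times\bP^1$, and restriction to $x_1$ shows that $H$ is a positive multiple of $\sum aD_{1,a}$. The coordinates of a section are then polynomials with coefficients in $H^0(\Omega,H)$. These coefficients determine the section when its domain is irreducible, so $H$ is big, and therefore so is $\psi_1$.

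If $|S|\geq2$, then $N_u=\sum_a\min(u,ea)D_{1,a}$ on $\Omega$, which is big for $u>0$. If $S=\{i\}$, then
\[
N_u=\sum_a\min(u,ea)D_{1,a}-\sum_a\max(u-b+ea,0)D_{i,a}.
\]
In this case $N_0$ and $N_b$ are trivial on $\Omega$, and $2N_u-N_{u-1}-N_{u+1}=\Theta_u$. So for $0<u<b$ the bundle $N_u$ is a combination of $\Theta_1,\dots,\Theta_{b-1}$ with positive rational coefficients. These divisors include each non-empty $D_{1,a}$. Indeed, $ea=b$ would put the general points $x_2$ and $x_3$ on a curve of $L$-degree zero, whereas $L$ is globally generated and its sections embed each fiber of $\cW$. Thus $N_u$ is big, and we conclude that $N$ is big on $\Omega$.

Let $\Gamma$ be a curve from Lemma~\ref{lem:pencil}. The formulas above give $N_u\cdot\Gamma\leq e$. Since $\operatorname{rank}\pi_*L_j=e_jd+O(1)$, we obtain
\[
N\cdot\Gamma\leq\Bigl(\sum e_j^2\Bigr)d+O(1).
\]
They also show that Lemma~\ref{lem:order} applies to $N$ and $\Delta_1$. If $\omega_\Omega\otimes N$ had a non-zero section, then \eqref{eq:mu1} and \eqref{eq:s} would give
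\[
N\cdot\Gamma\geq(\epsilon+s+2-n)+(s-n)(\mu(1)-1)\geq k(s-n)\geq\kappa d-kn .
\]
For large $d$ this contradicts \eqref{eq:low}.
\end{proof}

\begin{prop}\label{prop:triv}
We have $R\ev_*\cO_M=\cO_V$ for large $d$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:van}(b) we may restrict to a very general point of $B$, so that $C=\bP^1$ and the $G$-bundle is rigid. Write $M^m_d$ for the resulting space of stable sections with $m\leq n$ marked points, and let $K^m_d$ be the direct image of its structure sheaf in $D^b(Z^m)$.

Let $m\geq1$. The structure sheaf of $M^m_d$ is filtered with quotients $\psi_1^{-1}$ and $\cO_{D_{1,a}}(-\sum_{a'>a}D_{1,a'})$ for $a\geq1$. We have $D_{1,a}=M^m_{d-a}\times_Z\Mb_{0,2}(Z,a)$, and the latter quotient is the pullback of $\psi_1^{-1}$ from $M^m_{d-a}$. Proposition~\ref{prop:line} shows that $R\ev_*\psi_1^{-1}=0$ in large degree, and this persists when marked points are forgotten. So for large $d$, only quotients with $a$ large contribute to $K^m_d$.

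For large $a$ the map $\Mb_{0,2}(Z,a)\to Z^2$ is surjective with unirational general fibers \cite[Prop.~2.3]{BCMP2}, so the direct image of its structure sheaf is $\cO_{Z^2}$. Each contribution to $K^m_d$ is therefore pulled back from $Z^{m-1}$. Since this pullback functor is fully faithful, $K^m_d$ is the pullback of its own direct image, which is $K^{m-1}_d$.

It remains to prove that $H^*(M^0_d,\cO)=\C$, and for this we show that $M^0_d$ is unirational. The $P$-bundles of the topological type defined by a section of degree $d$ form an irreducible stack. Its general members have the rigid Levi bundle. They are obtained by gluing with a fixed cocharacter times a Laurent polynomial of bounded degree with values in the unipotent radical. Hence an affine space $\mathbb A$ dominates this stack.

For large $d$, the general member induces the rigid $G$-bundle, because $H^1(T_{\cW/C})=0$ along it. The induced $G$-bundle over the field $\C(\mathbb A)$ has a Borel reduction, so it comes from a cocharacter over that field \cite{Ha}. It is therefore isomorphic to the given bundle over $\C(\mathbb A)$. It follows that $M^0_d$ is dominated by the product of $\mathbb A$ and the automorphism group of the $G$-bundle, which is connected and linear.
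\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
By Proposition~\ref{prop:tails} we may replace $\cE$ by $\cE'$. Let $J_j$ be the resolution of $\pi_*L_j'$ from Lemma~\ref{lem:cech}. Evaluate each of its terms at $x_1$, and evaluate the term with $S=\{i\}$ also at $x_i$. This gives a surjection of complexes $J_j\to\overline J_j$ which represents the map $\pi_*L_j'\to\bigoplus_i\ev_i^*L_j$. By Lemma~\ref{lem:nef}, the terms of $\overline J_j$ are sums of end factors, and the terms of the kernel are filtered by the other bundles $N_u$.

The bundle $\ext^i\cE'$ is a sum of bundles $\bigotimes_j\ext^{i_j}\pi_*L_j'$ with $i_j\leq\operatorname{rank}\pi_*L_j$. For large $d$ these ranks are at least $n$, so the same indices account for all summands of $\ext^iE$. Each summand is resolved by the corresponding product $\bigotimes_j\ext^{i_j}J_j$ of graded exterior powers. After tensoring with $\psi_1$, the terms of this complex are filtered by line bundles to which Proposition~\ref{prop:line} applies. This proves the first assertion.

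Without the factor $\psi_1$, Proposition~\ref{prop:line} still applies to the kernel of the map $\bigotimes\ext^{i_j}J_j\to\bigotimes\ext^{i_j}\overline J_j$. Thus $R\ev_*\ev^*\ext^iE^\vee\to R\ev_*\ext^i\cE'^\vee$ is an isomorphism. The second assertion now follows from Proposition~\ref{prop:triv}.
\end{proof}

\section{Quantum $K$-theory}

We return to the varieties $X\subset W\to Y$ of the introduction. In this section the spaces of stable maps carry their derived structures \cite{STV}, and all fiber products are derived. The class of the derived structure sheaf is Lee's virtual structure sheaf (see \cite{MR}). A curve class $\delta$ in $X$ or $W$ has a \emph{bidegree} $(\beta,d)$, where $\beta$ is its image in $H_2(Y;\Z)$ and $d=\frac1r\int_\delta c_1(T_{W/Y})$. For fixed $\beta$, only finitely many effective classes have $d$ below a given bound. We write $\Mb_{0,n}(X,\beta,d)$ for the union of the moduli spaces of bidegree $(\beta,d)$.

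\begin{thm}\label{thm:push}
Fix $n\geq3$ and $\beta$, and consider the map
\[
h:\Mb_{0,n}(X,\beta,d)\to\Mb_{0,n}(Y,\beta)\times_{Y^n}X^n .
\]
If $d$ is large, then $Rh_*\cO=\cO$ and $Rh_*\psi_i^{-1}=0$ for each $i$.
\end{thm}

\begin{proof}
Pulling back $W$ and the $L_j$ defines a map $\Mb_{0,n}(Y,\beta)\to\mathfrak B_n$, whose image is covered by finitely many charts. We have
\[
\Mb_{0,n}(Y,\beta)\times_{\mathfrak B_n}\mathfrak M_{n,d}\;\cong\;\Mb_{0,n}(W,\beta,d).
\]
Indeed, the left side parametrizes a stable map $C\to Y$, a contraction $C'\to C$, and a lift of $C'\to Y$ to $W$ that is a stable section. The map that forgets $C$ is \'etale, because contractions deform uniquely and $R\Gamma(C,T_Y)=R\Gamma(C',T_Y)$. It is an equivalence on groupoids of points, because $C$ is the stabilization of $C'\to Y$. By base change, Theorem~\ref{thm:koszul} holds for the map
\[
\Mb_{0,n}(W,\beta,d)\to\Mb_{0,n}(Y,\beta)\times_{Y^n}W^n .
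\]

The source of $h$ is the derived zero locus of a section of $\cE$, and its target is the derived zero locus of a compatible section of $E$. Their structure sheaves are Koszul complexes, with compatible finite filtrations whose quotients are $\ext^i\cE^\vee[i]$ and $\ext^iE^\vee[i]$. It follows that the cone of $\cO\to Rh_*\cO$ and the complex $Rh_*\psi_i^{-1}$ become zero after push-forward along the closed embedding given by $X^n\subset W^n$. A complex with this property is itself zero.
\end{proof}

\begin{cor}\label{cor:stab}
For fixed $n\geq3$ and $\beta$, and for all large $d$, we have
\[
\ev_*[\cO_{\Mb_{0,n}(X,\beta,d)}]=(p^n)^*\ev_*[\cO_{\Mb_{0,n}(Y,\beta)}]\in K(X^n).
\]
In particular, $\langle\xi_1,\dots,\xi_n\rangle^X_{\beta,d}=\langle p_*\xi_1,\dots,p_*\xi_n\rangle^Y_\beta$ for all $\xi_1,\dots,\xi_n\in K(X)$.
\end{cor}

For $\xi,\eta\in K(X)$, let $\Psi_\delta(\xi,\eta)={\ev_3}_*(\ev_1^*\xi\cdot\ev_2^*\eta)$, computed on $\Mb_{0,3}(X,\delta)$, and set $\Psi=\sum q^\delta\Psi_\delta$. The operator $\Psi(-,1)$ represents the quantum metric, and its constant term is the identity. The product of Givental and Lee is defined by
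\begin{equation}\label{eq:def}
\Psi(\xi\star\eta,1)=\Psi(\xi,\eta).
\end{equation}
The following lemma is the virtual form of \cite[Remark~5.3]{BM}.

\begin{lemma}\label{lem:prod}
We have $(\xi\star\eta)_\delta={\ev_3}_*(\ev_1^*\xi\cdot\ev_2^*\eta\cdot\psi_3^{-1})$, computed on $\Mb_{0,3}(X,\delta)$.
\end{lemma}

\begin{proof}
On Costello's stack of three-pointed curves weighted by effective classes \cite{Co}, we have $\psi_3=\sum_{\theta\neq0}D_\theta$. Here $D_\theta$ is the divisor where a curve of class $\theta$ containing only the marked point $x_3$ splits off. It pulls back to $\Mb_{0,3}(X,\delta-\theta)\times_X\Mb_{0,2}(X,\theta)$. Choose a total order on the classes $\theta$ that refines the order by effectivity. Then
\[
[\cO]=[\psi_3^{-1}]+\sum_\theta\Bigl[\cO_{D_\theta}\Bigl(-\sum_{\theta'>\theta}D_{\theta'}\Bigr)\Bigr].
\]
The term indexed by $\theta$ pulls back to $\psi_3^{-1}$ from the first factor. Since the two-point operator of degree $\theta$ is $\Psi_\theta(-,1)$, the stated formula satisfies \eqref{eq:def}.
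\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:abs} and \ref{thm:main}]
Fix $\beta$. If $\delta$ has bidegree $(\beta,d)$ with $d$ large, then Theorem~\ref{thm:push} shows that $\psi_3^{-1}$ on $\Mb_{0,3}(X,\delta)$ has zero direct image on $X^3$. By Lemma~\ref{lem:prod}, only finitely many classes over $\beta$ occur in products of classes from $K(X)$. This proves Theorem~\ref{thm:abs} and shows that $\QK(X/Y)$ is a subring.

The part of \eqref{eq:def} of bidegree $(\beta,d)$ reads
\[
\sum_{\beta',d'}\Psi_{\beta-\beta',\,d-d'}\bigl((\xi\star\eta)_{\beta',d'},1\bigr)=\Psi_{\beta,d}(\xi,\eta).
\]
We have just seen that the sum can be taken over a finite set independent of $d$. For large $d$, Corollary~\ref{cor:stab} therefore applies to every term. It says that $\Psi_{\beta,d}(\xi,\eta)=p^*\Psi^Y_\beta(p_*\xi,p_*\eta)$. Since $\sum e_j<r$, the Koszul complex of $X$ gives $p_*1=1$, so $p_*p^*$ is the identity. We obtain
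\[
\sum_{\beta'}\Psi^Y_{\beta-\beta'}\Bigl(\sum_{d'}p_*(\xi\star\eta)_{\beta',d'},\,1\Bigr)=\Psi^Y_\beta(p_*\xi,p_*\eta).
\]
By \eqref{eq:def} for $Y$, the image of $\xi\star\eta$ is $p_*\xi\star p_*\eta$, as required.
\end{proof}

\begin{remark}
When $Y$ is a point, Theorem~\ref{thm:main} gives $\sum_\delta\chi((\xi\star\eta)_\delta)=\chi(\xi)\chi(\eta)$. This extends the theorem of \cite{BCLM} to the complete intersections of Theorem~\ref{thm:abs}.
\end{remark}

\begin{remark}
The assumption that $\alpha$ is long leaves out the symplectic Grassmannians $\IG(m,2n)$ with $1<m<n$, as well as $F_4/P_3$ and $F_4/P_4$. Among these, $\IG(2,2n)$ and $F_4/P_4$ are hyperplane sections of $\Gr(2,2n)$ and $E_6/P_1$. Theorem~\ref{thm:abs} therefore holds for them with $\kappa=n-1$ and $\kappa=5$, respectively. We have not proved a converse to Theorem~\ref{thm:abs}. It would be interesting to know whether a complete intersection with $\sum e_j^2>\kappa$ and $\sum e_j\leq r-2$ can ever have finite quantum $K$-theory.
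\end{remark}

\end{document}
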